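# True isotropic band gaps in amorphous stealthy hyperuniform distributions of rigid scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transmission dips measured in finite stealthy hyperuniform arrays of rigid cylinders are commonly read as isotropic band gaps. We prove that such gaps can exist in the strict sense, in infinite media and with all orders of multiple scattering. Every complete band gap of a two-dimensional crystal of identical rigid discs survives in a random distribution of the same discs that is isotropic, mixing, free of Bragg peaks and exactly stealthy. Only arbitrarily narrow neighborhoods of the gap edges and of a discrete set of frequencies are lost. For the square crystal, the filling fraction is unchanged and any stealthiness $\chi<\pi/16$ can be prescribed. Transmission through a slab decays exponentially, at a rate bounded below independently of direction and losses.

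## I. INTRODUCTION

A periodic array of rigid cylinders in air can forbid the propagation of sound in every direction [1]. Gaps are known to persist under weak random perturbations of a periodic medium [2], but such a medium retains its crystal axes. They also occur in tight-binding models of amorphous solids [3], where they originate from local orbitals. A rigid cylinder has no internal resonance that could play this role.

Stealthy hyperuniform patterns, whose structure factor vanishes around the origin, were proposed as a route to gaps without preferred directions [4,5]. Chéron *et al.* [6] tested this idea with about 200 rigid cylinders in a waveguide. At stealthiness $\chi=0.48$ they found a transmission dip below Ohm's law, which survives losses, and they interpreted it as an isotropic band gap. Ultrasonic measurements [7] and quasi-normal-mode computations [8] have since supported this picture for finite samples.

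A dip in a finite sample does not imply a gap in the infinite medium, because rare local configurations can fill the gap with states. Whether a complete isotropic gap can survive this limit was singled out as a critical question in Ref. [9]. For photonic networks, Klatt, Steinhardt and Torquato [10] found numerically that the gap closes in nearly all ensembles, the exceptions being sufficiently stealthy ones. The evidence for these exceptions remains numerical [11]. Mathematical constructions of hyperuniform patterns from equal-area cells [12,13] and of stealthy processes induced from lattices [14] do not address the wave spectrum. Stealthy polycrystals have been generated numerically at $\chi=0.0025$ [15], but a sharp small-angle grain boundary tends to fill the gaps of a crystal [16].

In this work we prove that a true gap exists in an infinite, isotropic, exactly stealthy distribution of identical rigid discs. The discs need no larger filling fraction than in a crystal. We let the orientation of a crystal wander slowly until all long-range order is lost. The resulting curvature is carried by dislocations [17], which we keep far apart and restrict to finitely many core types. Each type adds only discrete levels to the gap. A further set of sparse defects removes the density fluctuations, and a small displacement makes the pattern exactly stealthy. Section II constructs the patterns. Section III proves the gap theorem, gives an explicit gap and treats losses. The work is entirely analytical.

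## II. HYPERUNIFORM POINT PATTERNS

### A. Definitions

The discs have radius $r$. A *pattern* is a set $X\subset\mathbb R^2$ whose mutual distances are bounded below by a number larger than $2r$. A *crystal* is a pattern $X_0=A(B+\mathbb Z^2)$, with $A$ an invertible matrix and $B$ a finite set.

A pattern is *stealthy*, with density $\rho$ and cutoff $q_c$, if

$$\sum_{x\in X}g(x)=\rho\int g\,dx \tag{1}$$

for every Schwartz function $g$ whose Fourier transform is supported in $|q|\le q_c$. For a stationary random pattern this gives $S(q)=0$ for $0<|q|<q_c$. The stealthiness is $\chi=q_c^2/(16\pi\rho)$, the large-size form of the definition in Ref. [6].

We call a random pattern *amorphous* if its law is invariant under translations and rotations, and every square-integrable observable of zero mean has an absolutely continuous power spectrum. Such a pattern is mixing, by the Riemann–Lebesgue lemma. Its structure factor is an isotropic function, with neither Bragg peaks nor singular rings.

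Patterns converge *locally* if their counting measures converge vaguely. Patterns with a common minimal distance form a compact set for this convergence. A *local limit* of a sequence $X_n$ is a subsequential limit of rigidly moved copies of the $X_n$. A *limit at infinity* of $Y$ is a limit of $Y-y_n$ with $|y_n|\to\infty$.

The rest of this section proves the following statement. Realizations are always taken from a set of probability one.

**Proposition 1.** *For every crystal $X_0$ there are patterns $Y_1,\dots,Y_m$ and amorphous stealthy random patterns $X_s$, indexed by a scale $s\to\infty$, with these properties.*

1. *The $X_s$ have a common minimal distance larger than $2r$, and their densities tend to that of $X_0$.*
2. *Every local limit of a sequence of realizations of $X_s$, $s\to\infty$, is congruent to $X_0$ or to some $Y_i$.*
3. *Every limit at infinity of each $Y_i$ is congruent to $X_0$.*

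*If $X_0$ is the unit square lattice and $0<\chi<\pi/16$ is given, all the $X_s$ can be taken with density one and stealthiness $\chi$.*

### B. Exact stealthiness by a small displacement

Fix $0<q_c<q_1$ and real radial Schwartz functions $K$ and $M$ such that

- $\hat K=1$ for $|q|\le q_c$, and $\hat K=0$ for $|q|\ge q_1$;
- $\hat M=1$ for $|q|\le2q_1$.

The next lemma is an infinite-volume counterpart of the local solution of the stealthy constraints for finitely many points [18].

**Lemma 1.** *Let $\mu$ be a positive measure with mass at most $C_0$ in each unit disc. Let $F$ be a continuous vector field with $\operatorname{div}F=e:=M*\mu-1$. If $\|F\|_\infty+\|e\|_\infty\le\delta_0(K,M,C_0)$, there is a smooth field $f$ with $\|f\|_\infty+\|\nabla f\|_\infty\le C\|F\|_\infty$ such that*

$$\int g(x+f(x))\,d\mu(x)=\int g\,dx$$

*for all $g$ as in Eq. (1). The map $(\mu,F)\mapsto f$ commutes with rigid motions. Within these bounds, if $\mu$ converges vaguely and $F$ pointwise, then $f$ converges locally uniformly.*

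*Proof.* Define the vector measure

$$N_f=\int d\mu(x)\,f(x)\int_0^1\big(\delta_{x+tf(x)}-\delta_x\big)\,dt .$$

For $\|f\|_\infty,\|f'\|_\infty\le1$, the rapid decay of $\nabla K$ gives

$$\|K*(N_f-N_{f'})\|_\infty\le C(\|f\|_\infty+\|f'\|_\infty)\|f-f'\|_\infty .$$

For small $\delta_0$, the map

$$f\mapsto K*(F-ef-N_f) \tag{2}$$

is therefore a contraction on the continuous fields with $\|f\|_\infty\le2\|K\|_1\|F\|_\infty$. Its fixed point has spectrum in $|q|\le q_1$, so Bernstein's inequality bounds all its derivatives.

Taylor's formula gives

$$\int g(x+f)\,d\mu-\int g\,dx=\int g\,(d\mu-dx)+\int\nabla g\cdot f\,d\mu+\int\nabla g\cdot dN_f .$$

Both $g$ and $\nabla g\cdot f$ have spectrum in $|q|\le2q_1$. In the first two terms on the right, $\mu$ can thus be replaced by $M*\mu=1+e$. The right side becomes $\int\nabla g\cdot(f-F+ef+N_f)$. Since $K*\nabla g=\nabla g$, this vanishes by Eq. (2).

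Each iterate of Eq. (2), started at zero, is equivariant and has the stated continuity, by dominated convergence. The iterates converge at a uniform rate, so $f$ inherits both properties. ∎

### C. Two defects with wide cores

We treat the square crystal first. A deformed crystal is described by a phase $\theta$ with values in $\mathbb R^2/\mathbb Z^2$. Its points are the solutions of $\theta(x)=(\frac12,\frac12)$. Each point $x$ lies in a cell that $\theta$ maps onto the open unit square. The restriction of $\det\nabla\theta\,dx$ to that cell is a probability measure $\nu_x$.

Let $W$ be a large integer, the core length. The constants $C,c>0$ below do not depend on $W$ or $s$.

*Dislocation.* We use a wide core, in the spirit of Peierls [19], and make it preserve area. Let $\tau$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $x_2\ge0$ set

$$\psi(x)=x_2\,\tau\!\left(\frac{x_1}{W+x_2}\right),\qquad v=(\partial_2\psi,-\partial_1\psi).$$

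The field $v$ is bounded, divergence free and tangent to the line $x_2=0$. It equals $0$ to the left of the wedge $|x_1|\le W+x_2$ and $e_1$ to its right. Also $|\nabla v|\le C/(W+|x|)$.

Its time-one flow $\Phi$ is an area-preserving map of the upper half-plane. Put $u=\Phi^{-1}(x)-x$ for $x_2>0$, and $u=0$ for $x_2\le0$. Then

$$|u|\le C,\qquad |\nabla u|\le C/(W+|x|). \tag{3}$$

Modulo $\mathbb Z^2$, $u$ is continuous off the slit $[-W,W+1]\times\{0\}$, and it winds by $e_1$ around the slit.

The dislocation has the phase $x+u$, whose Jacobian is exactly one. Its cells do not cross the slit, along which two rows slide past each other. Rotations by right angles give fields $u_b$ with windings $b=\pm e_1,\pm e_2$. We set $u_0=0$.

*Row defect.* Merge $W$ consecutive cells of one row. In phase coordinates, cut the resulting rectangle into $W+\epsilon$ equal cells, with $\epsilon=\pm1$. Each new cell receives a point at its center and the normalized measure $\nu_x$. This changes $\sum_x\nu_x$ by $\epsilon P$, where $P$ is the probability measure $W^{-1}\det\nabla\theta\,dx$ on the merged cells.

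### D. Random orientation and integer rounding

Random sequential adsorption, run to saturation, builds from a marked Poisson process a stationary isotropic point set [20]. Its points are at least one unit apart, and every location is within one unit of it. For $j\ge1$, let $Z_j$ be independent copies of this set dilated by $2^j$.

Each point $z$ carries an independent uniform angle $\beta_z\in[0,2\pi)$, and independent labels used to break ties. Let $\xi$ denote all the underlying marked Poisson processes.

Choose a smooth radial function $\kappa$ equal to $1$ for $|x|\le1/8$ and to $0$ for $|x|\ge1/2$. With $\alpha_0$ an independent uniform angle, define

$$\alpha_j(x)=\sum_{z\in Z_j}\beta_z\,\kappa\big(2^{-j}(x-z)\big),\qquad \alpha(x)=\alpha_0+\sum_{j\ge j_0}\big[\alpha_j(x)-\alpha_j(0)\big]\pmod{2\pi}.$$

The series converges, and $|\nabla\alpha|\le C2^{-j_0}$. Let $R(x)$ be the rotation by $\alpha(x)$.

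A translation by $x$ shifts $\xi$ and replaces $\alpha_0$ by $\alpha(x)$. A rotation turns $\xi$ and adds its angle to $\alpha_0$. Both preserve the law of $(\xi,\alpha_0)$.

**Lemma 2.** *Any pattern built from $(\xi,\alpha_0)$ by a measurable rule that commutes with translations and rotations is amorphous.*

*Proof.* The observables with absolutely continuous spectrum form a closed subspace. It contains every observable whose autocorrelation has compact support. It suffices to show that the latter span a dense set of zero-mean observables.

Products $e^{in\alpha_0}O(\xi)$, $n\in\mathbb Z$, span a dense set of all observables. For $n=0$, take $O$ of zero mean and depending on the Poisson processes in a bounded region. Its autocorrelation has compact support.

For $n\ne0$, take $O$ bounded and depending only on the levels below some $j_*\ge j_0$. Consider the events that the origin lies within $2^j/8$ of a point of $Z_j$. They are independent and have the same positive probability. Let $E_j$ be the event that $j$ is the first level $j\ge j_*$ at which this happens. Then $O=\sum_jO1_{E_j}$ in $L^2$.

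On $E_j$ we have $\alpha_j(0)=\beta_z$ for a single point $z$. For $|x|>2^j$, this angle enters the autocorrelation of $e^{in\alpha_0}O1_{E_j}$ at separation $x$ only through the factor $e^{-in\beta_z}$. That factor has mean zero, so the autocorrelation vanishes. ∎

Now fix $s=2^{j_1}$, and let $V_z$ be the Voronoi cells of $Z_{j_1}$. The cell $V_z$ contains the disc of radius $s/2$ about $z$ and lies in the disc of radius $s$. It has at most 24 neighbors. The next lemma uses the known device of routing charge along a one-ended forest; compare Refs. [21,22].

**Lemma 3.** *Let real numbers $a_z$ be assigned equivariantly to the cells. There are equivariant currents $I_{zz'}=-I_{z'z}\in[-\frac12,\frac12]$ between adjacent cells such that every*

$$n_z=\sum_{z'}I_{zz'}-a_z$$

*is an integer.*

*Proof.* For each $j\ge j_1$, join every point of $Z_j$ to the nearest point of $Z_{j+1}$ by a segment. Each segment has finitely many points $z\in Z_{j_1}$ upstream. Let it carry the sum of their $a_z$.

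The segments of level $j$ have intensity $O(4^{-j})$ and length $O(2^j)$. The expected number meeting a fixed disc is thus $O(2^{-j})$, which is summable. Almost surely, each cell meets finitely many segments, and none passes through a Voronoi vertex.

The net current leaving $V_z$ is then exactly $a_z$. Reduce the current across each side modulo one. ∎

### E. A curved square crystal

Let $q_c=4\sqrt{\pi\chi}<\pi$ and choose $q_1<\pi$. We can then take $\hat M$ supported in $|q|<2\pi$. Let $s\ge W^2$ and $\ell=s^3$, and choose $j_0$ so that $|\nabla\alpha|\le\ell^{-3}$. All choices below are made equivariantly, using the labels and the frames $R$.

*Step 1: the phase.* The Delaunay triangles of $Z_{3j_1}$ have sides between $\ell$ and $2\ell$, and angles of at least $30^\circ$. Assign to each vertex $v$ the phase

$$\theta_v(x)=R(v)^{-1}(x-v)\pmod{\mathbb Z^2}.$$

For adjacent vertices $v,w$, the difference $\theta_w-\theta_v$ has gradient $O(\ell^{-2})$. Along the edge, lift it to a function $d_{vw}=-d_{wv}$ whose midpoint value lies in $[-\frac12,\frac12]^2$. On that edge set

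$$\theta=\theta_v+t\,d_{vw},$$

where $t$ runs linearly from $0$ at $v$ to $1$ at $w$. This definition is symmetric in $v$ and $w$.

Take a triangle $T$ and one of its vertices $v$. On $\partial T$, the loop $\theta-\theta_v$ has derivative $O(1/\ell)$. Its winding $b\in\mathbb Z^2$ is the sum of three midpoint values, up to $O(1/\ell)$. Hence $b_1,b_2\in\{-1,0,1\}$.

Choose two discs $D_1,D_2\subset T$ of radius $c\ell$, at distance at least $c\ell$ from each other and from $\partial T$. Let $z_i$ be their centers, and put

$$y_i=R(v)^{-1}(x-z_i),\qquad u^{(i)}=u_{b_ie_i}(y_i).$$

In $T$ we set

$$\theta=\theta_v+u^{(1)}+u^{(2)}+h,\qquad h:T\to\mathbb R^2 .$$

We require that $\theta$ take the values already defined on $\partial T$, and that $\theta=y_i+u^{(i)}$ on $D_i$. These conditions prescribe $h$ modulo $\mathbb Z^2$ on $\partial T\cup D_1\cup D_2$.

On $\partial T$ the prescribed function has zero winding. On $D_1$ it is a constant minus $u^{(2)}$, and similarly on $D_2$. By Eq. (3), on each of the three pieces it has a lift bounded by $C$, with Lipschitz constant $C/\ell$. The pieces are $c\ell$ apart, so the same bound holds on their union. McShane's formula extends each component of $h$ to $T$ with that Lipschitz constant.

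Outside the discs, $\nabla\theta=R(v)^{-1}+O(1/\ell)$. Inside each disc, $\theta$ is an exact copy of the lattice or of the dislocation. Away from the slits, a local lift of $\theta$ is a rotation plus a map with small Lipschitz constant, so the cells are well defined. Moreover,

$$a:=\det\nabla\theta-1=O(1/\ell)\quad\text{almost everywhere.}$$

*Step 2: balancing the density.* Apply Lemma 3 to $a_z=\int_{V_z}a\,dx=O(1/s)$. This gives $|n_z|\le12$.

Insert $|n_z|$ row defects, with the sign of $n_z$, at sites $y$ on the circle of radius $s/4$ about $z$. At most one dislocation is near this circle, so the sites can be chosen at distance at least $cs$ from all other defects. Call the resulting set $X'$ and its counting measure $\mu$. Then

$$\sum_{x\in X'}\nu_x=1+a+\sum_y\epsilon_yP_y . \tag{4}$$

*Step 3: a small primitive.* For finite signed measures $P,Q$ of compact support, define

$$J(P,Q)=\iint(x'-x)\int_0^1\delta_{x+t(x'-x)}\,dt\,P(dx)\,Q(dx').$$

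It satisfies $\operatorname{div}J(P,Q)=Q(\mathbb R^2)P-P(\mathbb R^2)Q$.

Let $Q_s$ be the uniform probability measure on the disc $|x|\le s$. The field

$$E_s(x)=\frac{x}{2\pi|x|^2}\Big(1-\frac{|x|^2}{s^2}\Big)_+$$

has divergence $\delta_0-Q_s$. Let $m_z$ be the uniform probability measure on $V_z$, and put

$$w_z=a1_{V_z}+\sum_{y\in V_z}\epsilon_y\,P_y*Q_s .$$

The mass of $w_z$ is $a_z+n_z=\sum_{z'}I_{zz'}$. Define

$$J_1=\sum_{x\in X'}J(\delta_x,\nu_x),\qquad J_2=\sum_y\epsilon_y\,P_y*E_s,$$

$$J_3=\sum_z\Big[J(w_z,m_z)+\tfrac12\sum_{z'}I_{zz'}J(m_z,m_{z'})\Big]. \tag{5}$$

Antisymmetry of $I$ gives $\operatorname{div}J_3=\sum_zw_z$. Together with Eq. (4), this gives $\operatorname{div}(J_1+J_2+J_3)=\mu-1$. The field

$$F=M*(J_1+J_2+J_3)$$

therefore satisfies $\operatorname{div}F=e=M*\mu-1$.

Each $P_y$ has density at most $C/W$ on a slightly bent $W\times1$ rectangle. Only a bounded number of terms of $J_2$ are nonzero at any point.

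The measures $w_z$ and $m_z$ have density $O(s^{-2})$ on sets of diameter $O(s)$. The image of $|w_z|\otimes m_z$ under $(x,x')\mapsto x+t(x'-x)$ also has density $O(s^{-2})$: integrate in $x$ when $t\le\frac12$ and in $x'$ otherwise. The same holds for $m_z\otimes m_{z'}$. Consequently,

$$\|J_2\|_\infty\le C\,\frac{\ln W}{W},\qquad\|J_3\|_\infty\le\frac Cs . \tag{6}$$

**Lemma 4.** *(a) Given $\delta>0$, for all large $W$ and all $s\ge W^2$, one has $\|F\|_\infty+\|e\|_\infty\le\delta$, and all distances in $X'$ exceed $1-\delta$.*

*(b) For fixed large $W$ and $s\to\infty$, every local limit of $(X',F)$ is congruent to one of four fixed pairs. The first is the lattice with $F=0$. The others belong to a single dislocation and to a single row defect of either sign, and all their limits at infinity are congruent to the first pair.*

*Proof.* (a) Let $W\to\infty$, and consider a local limit of $X'$ together with its measures $\nu_x$. Off the slits, $\nabla\theta$ approaches a rotation. Across a slit, only the phase along the row jumps. The spacing in a row defect tends to one, and at most one defect remains visible.

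The limit is therefore congruent to a lattice with sliding rows,

$$\{(i+t_j,\,j):i,j\in\mathbb Z\},$$

with $\nu_x$ uniform on the unit square centered at $x$. Such sets are the stacked sliders of Ref. [23], and their minimal distance is one.

For such a set, each row contributes to $\mu$ and to $J_1$ a measure of period one along the row. Since $\hat M$ is supported in $|q|<2\pi$, convolution with $M$ retains only the average along the row. These averages do not depend on the shifts $t_j$, and their sum has period one across the rows. Only the overall mean survives. It is $1$ for $\mu$, and $0$ for $J_1$ by central symmetry of the cells.

Thus $e=0$ and $M*J_1=0$ in every limit. The values of $e$ and $M*J_1$ at the origin are continuous under local convergence. If they did not tend to zero uniformly over realizations and positions, compactness would give a contradiction. The same argument controls the minimal distance, and Eq. (6) controls the rest of $F$.

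(b) The distances between defects tend to infinity, so a limit contains at most one. A dislocation is an exact copy of the model on a disc of radius $c\ell$. Away from the dislocations, the lifts of $\theta$ converge locally to isometries, so a row defect is inserted in a perfect lattice in the limit. This identifies the limiting pattern, its measures $\nu_x$, and hence $J_1$.

By Eq. (6), $J_3\to0$. The field $J_2$ tends to $\epsilon P*(x/2\pi|x|^2)$ if a row defect remains visible, and to zero otherwise. Finally, this field and the strain in Eq. (3) both vanish at infinity, which gives the last assertion. ∎

*Proof of Proposition 1 for the square lattice.* Choose $\delta\le\delta_0$ so small that the displacement of Lemma 1 keeps all distances above a fixed number larger than $2r$. Fix $W$ by Lemma 4(a), and put

$$X_s=\{x+f(x):x\in X'\}.$$

This pattern satisfies Eq. (1) with $\rho=1$. It is amorphous by Lemma 2.

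The limiting pairs in Lemma 4(b) inherit the bounds of Lemma 4(a). Applying Lemma 1 to them leaves the lattice unchanged, since there $F=0$, and turns the defects into patterns $Y_i$. Properties 2 and 3 follow from the equivariance and continuity in Lemma 1. ∎

### F. Arbitrary crystals

Choose units and origin so that $\det A=1$ and $B\subset(0,1)^2$. The density of $X_0$ is then $\rho_0=|B|$. Constants may now depend on $X_0$.

Carry out Step 1 with $A^{-1}R(v)^{-1}$ in place of $R(v)^{-1}$. Put points where $\theta\in B$, and give each the measure $\nu_x$ of its cell. Then $\sum_x\nu_x=\rho_0(1+a)$.

Delete all points within distance $3r$ of a slit. Two remaining points whose joining segment meets a slit are more than $3r$ apart. Along any other short segment, the distortion is $O(1/W)$. Fix $W$ so large that the minimal distance stays above a number larger than $2r$. Each dislocation costs a number of points bounded independently of $s$.

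Set $\rho=\rho_0-C_1/s^2$ and

$$a_z=\int_{V_z}\big[\rho_0(1+a)-\rho\big]dx-\#\{\text{deleted points in }V_z\}.$$

For a large constant $C_1$ and large $s$, the $a_z$ lie between 12 and a constant. Lemma 3 gives bounded integers $n_z\le0$. Delete $-n_z$ further points in $V_z$, at distance at least $cs$ from all other defects. Let $X'$ be the result and $\mu$ its counting measure.

Define $J_1$ by summing over all points, deleted or not. Define $J_3$ by Eq. (5), with

$$w_z=\big[\rho_0(1+a)-\rho\big]1_{V_z}-\sum_{x\in V_z\text{ deleted}}\delta_x .$$

Then $\mu-\rho=\operatorname{div}(J_1+J_3)$. The total variation of $J_1+J_3$ in any unit disc is at most a deterministic constant $C_s$.

Keep $K$ and $M$ fixed, and shrink the pattern by a small factor $t$. The measure $\mu_t=(t^2/\rho)\sum_{x\in X'}\delta_{tx}$ has bounded local mass. Moreover, $\mu_t-1$ is the divergence of a measure with variation $O(tC_s)$ in unit discs. Lemma 1 applies when $t$ is small enough.

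In the original units, it gives a displacement with gradient $O(tC_s)$ that makes the pattern stealthy, with cutoff $tq_c$ and density $\rho$. Choose $t=t(s)$ so that this gradient tends to zero, and call the displaced pattern $X_s$. It is amorphous by Lemma 2.

The displacement is locally a translation in the limit, so $X_s$ and $X'$ have the same local limits. These are the crystal, four dislocations and at most $|B|$ kinds of single vacancy. Each defect tends to the crystal at infinity. This completes the proof of Proposition 1. ∎

## III. ACOUSTIC WAVE TRANSPORT IN AMORPHOUS DISTRIBUTIONS OF RIGID SCATTERERS

### A. Spectrum and local limits

Let $\Omega_X$ be the plane without the discs centered on $X$. The pressure satisfies $\nabla^2p+k^2p=0$ in $\Omega_X$, with $\partial_np=0$ on the discs. Let $H_X$ be the corresponding Neumann operator and $\sigma(X)$ its spectrum, in the variable $k^2$. The following lemma adapts the method of limit operators [24] to moving obstacles.

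**Lemma 5.** *(a) Let patterns $X_n$ have a common minimal distance larger than $2r$. Suppose that each of their local limits is congruent to one of $Y_0,\dots,Y_m$. Then any compact set disjoint from $\bigcup_i\sigma(Y_i)$ is disjoint from $\sigma(X_n)$ for large $n$.*

*(b) If every limit at infinity of $Y$ is congruent to $X_0$, the essential spectrum of $H_Y$ lies in $\sigma(X_0)$.*

*Proof.* For real $\lambda$ and $p,v\in H^1(\Omega_X)$, put

$$\mathcal B(p,v)=\int_{\Omega_X}(\nabla p\cdot\nabla\bar v-\lambda p\bar v),\qquad \operatorname{Res}(p)=\sup_{\|v\|_{H^1}=1}|\mathcal B(p,v)|.$$

The spectral theorem gives

$$\operatorname{Res}(p)\ge\|p\|_{H^1}\inf_{t\in\sigma(X)}\frac{|t-\lambda|}{1+t}. \tag{7}$$

(a) Suppose that $\lambda_n\in\sigma(X_n)$ tends to $\lambda$ along a subsequence. Fix a large length $D$. For large $n$ there is a function $p$ with $\|p\|_2=1$ and $\|(H_{X_n}-\lambda)p\|_2\le1/D$. In particular, $\|p\|_{H^1}\le C$.

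Choose functions $\zeta_i$ with $\sum_i\zeta_i^2=1$ and $|\nabla\zeta_i|\le C/D$, supported in discs of radius $D$ with bounded overlap. The identity

$$\mathcal B(\zeta p,v)=\mathcal B(p,\zeta v)+\int\nabla\zeta\cdot(p\nabla\bar v-\bar v\nabla p)$$

gives $\sum_i\operatorname{Res}(\zeta_ip)^2\le C/D^2$. Since $\sum_i\|\zeta_ip\|_2^2=1$, some nonzero piece satisfies

$$\operatorname{Res}(\zeta_ip)\le(C/D)\|\zeta_ip\|_2 .$$

Move this piece to the origin, and pass to a subsequence along which the patterns converge to some $Y$. There are diffeomorphisms, tending to the identity in $C^1$, that translate each disc near the support onto its limit. They carry the piece to $\Omega_Y$, with an error $o(1)\|\zeta_ip\|_{H^1}\|v\|_{H^1}$ in the form. Restricting $v$ to a neighborhood of the support costs only a constant factor.

Equation (7) now gives $\operatorname{dist}(\lambda,\bigcup_i\sigma(Y_i))\le C/D$. Since $D$ is arbitrary, $\lambda\in\bigcup_i\sigma(Y_i)$, which proves (a).

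(b) For $\lambda$ in the essential spectrum, the approximate eigenfunctions can be chosen to tend weakly to zero. By Rellich's theorem they tend to zero in $L^2$ on bounded sets. The pieces selected above can then be taken with centers tending to infinity. The same argument gives $\lambda\in\sigma(X_0)$. ∎

### B. Band gaps in the absence of loss

**Theorem.** *Let $X_0$ be a crystal of rigid discs, and let $G=(0,\infty)\setminus\sigma(X_0)$ be the union of its complete band gaps.*

*(i) There is a set $\Lambda\subset G$, with no accumulation point in $G$, with the following property. For every compact set $\mathcal K\subset G\setminus\Lambda$ there is an amorphous, exactly stealthy random pattern $X$ of the same discs such that*

$$\sigma(X)\cap\mathcal K=\varnothing\quad\text{almost surely.}$$

*Its density can be taken arbitrarily close to that of $X_0$.*

*(ii) If $X_0$ is the unit square lattice, with any $r<1/2$, then $X$ can have density exactly one and any prescribed stealthiness $0<\chi<\pi/16$. The set $\Lambda$ then depends on $\chi$.*

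*(iii) Statement (i) also holds with "exactly stealthy" replaced by "not hyperuniform".*

Since $\Lambda$ is discrete, $\mathcal K$ may be a finite union of intervals covering as large a fraction of any bounded gap as desired. These intervals contain no state at all, not even in a band tail.

*Proof.* Take the patterns of Proposition 1 and set

$$\Lambda=G\cap\bigcup_{i=1}^m\sigma(Y_i).$$

By Lemma 5(b), $\Lambda$ consists of isolated eigenvalues and has no accumulation point in $G$.

Suppose that, for arbitrarily large $s$, some realization of $X_s$ had spectrum in $\mathcal K$. These realizations would contradict Lemma 5(a). This proves (i) and (ii).

For (iii), modify Sec. II F by omitting the rounding and the displacement. Instead, create one vacancy in each $V_z$ with probability $1/2$, independently, at distance at least $cs$ from the other defects. The possible local limits are unchanged, and Lemma 2 still applies.

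Condition on everything except these coin tosses. The number of points in a large disc of radius $L$ then has variance at least $cL^2/s^2$. The unconditional variance is no smaller, so the pattern is not hyperuniform. ∎

The proof of Lemma 5 also applies to $-\nabla\cdot(c_1\nabla p)=k^2c_2p$ in the whole plane, where $c_1,c_2>0$ each take one value in the discs and another outside. The coefficients simply enter the form as weights, and the diffeomorphisms preserve them. The theorem therefore holds for penetrable cylinders as well, including dielectric rods in either polarization, at the same contrast as in the crystal.

### C. An explicit gap

Gaps for nearly touching discs on a lattice are known to exist [25]. We give an explicit interval, so that the theorem yields an unconditional example.

**Proposition 2.** *For $0.47\le r<1/2$, the unit square crystal has no spectrum in*

$$50\sqrt{1/2-r}<k^2<\pi^2 .$$

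*Proof.* Take as unit cell the square $|x|,|y|<1/2$ with the four corner discs removed. By the min–max principle, the first Bloch band lies below the Rayleigh quotient of any function vanishing on the four openings. All other bands lie above the first nonzero Neumann eigenvalue of the cell.

The octant $0<y<x$ of the cell is the region $0<y<m(x)$. With $d=1/2-r/\sqrt2$,

$$m(x)=\begin{cases}x,&0\le x\le d,\\[2pt] \frac12-\sqrt{r^2-(\frac12-x)^2},&d\le x\le\frac12 .\end{cases}$$

Note that $|m'|\le1$ and $m\le d\le1/4$.

*Upper bands.* Decompose the Neumann problem by reflection symmetry. A function odd in $x$ or $y$ vanishes at one end of each segment of a family of parallel segments, of length at most $1/2$, covering half the cell. Its Rayleigh quotient is at least $\pi^2$. For a function even in $x$ and $y$ but odd across the diagonal, the horizontal sections of the octant give the same bound.

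It remains to treat fully symmetric functions, which we restrict to the octant. Let $\bar p(x)$ be the mean of $p$ over the vertical section. Then

$$\bar p'=\frac1m\int_0^m p_x\,dy+\frac{m'}{m^2}\int_0^m y\,p_y\,dy .$$

The Cauchy–Schwarz inequality gives $m|\bar p'|^2\le\frac43\int_0^m|\nabla p|^2dy$.

The weight $m$ decreases on both sides of $d$, over lengths at most $r/\sqrt2$. Apply the one-dimensional Poincaré inequality on each of its superlevel intervals, and integrate over the level. This gives

$$\int m\,|\bar p-\bar p(d)|^2dx\le\frac{2r^2}{\pi^2}\int m\,|\bar p'|^2dx .$$

Adding the Poincaré inequality on the vertical sections, we obtain

$$\int|p-\bar p(d)|^2\le\frac1{\pi^2}\Big(\frac1{16}+\frac23\Big)\int|\nabla p|^2 .$$

Hence the first nonzero Neumann eigenvalue is at least $\pi^2$.

*First band.* Put $\delta=1/2-r\le0.03$, $b=\frac32\sqrt\delta$ and $t=1/2-\max(|x|,|y|)$. Use the test function $p=\min(1,t/b)$. For $t\le b<r/\sqrt2$ we have $m\le\delta+\frac43t^2$. On the octant,

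$$\int|\nabla p|^2\le\frac\delta b+\frac{4b}9=\frac43\sqrt\delta,\qquad \int p^2\ge\frac{1-\pi r^2}8-\frac85\delta^{3/2}\ge\frac{1-\pi/4}8 .$$

The quotient is less than $50\sqrt\delta$. ∎

For example, take $r=0.49$ and $\chi=0.19$. There are amorphous stealthy distributions of filling fraction $\pi r^2\approx0.754$ whose spectrum avoids all but an arbitrarily small fraction of $5<k^2<\pi^2$.

As $r\to1/2$, the lower edge tends to zero while $q_c$ stays fixed. A true gap then opens inside the window $2k<q_c$, where single scattering predicts transparency. The structure factor alone therefore does not determine transport, even for scatterers without internal resonances.

### D. Lossy media

Uniform absorption is modeled by replacing $k^2$ with $z=k^2+i\eta$. For a unit vector $n$, let $X^{n,L}$ be the slab formed by the points of $X$ with $|x\cdot n|\le L/2$.

**Proposition 3.** *Let $k^2$ be an interior point of $\mathcal K$. There are deterministic constants $C,\gamma>0$ with the following properties. For all regions $U,V$ and $0\le\eta\le1$,*

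$$\|1_U(H_X-z)^{-1}1_V\|\le Ce^{-\gamma\operatorname{dist}(U,V)}. \tag{8}$$

*For all directions $n$, all large $L$ and $0<\eta\le1$,*

$$\|1_{\{x\cdot n>L/2\}}(H_{X^{n,L}}-z)^{-1}1_{\{x\cdot n<-L/2\}}\|\le C\eta^{-2}e^{-\gamma L}. \tag{9}$$

*Proof.* We use the argument of Combes and Thomas [26]. By the spectral theorem, $H_X-z$ is invertible from $H^1$ to its dual, with a bound independent of $\eta$ and of the realization.

Conjugation by $e^{\gamma\varphi}$, with $\varphi$ bounded and 1-Lipschitz, changes this operator by $O(\gamma)$. For small $\gamma$, the conjugated inverse is therefore uniformly bounded. Truncated distance functions give Eq. (8), together with its version from the dual of $H^1$ to $H^1$.

In the slab, let $p$ and $p'$ be the fields radiated by sources $j$ and $j'$ of unit $L^2$ norm, on the left and on the right. Their $H^1$ norms are at most $C/\eta$.

Cut both fields off just inside the faces, where the slab coincides with $X$. They then solve the problem for $X$ with sources near the faces. Their $H^1$ norms on $|x\cdot n|\le1$ are thus at most $C\eta^{-1}e^{-\gamma L/2}$.

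Let $\zeta$ rise from $0$ to $1$ across this central strip. Green's identity gives

$$\int j'p=\int\nabla\zeta\cdot(p\nabla p'-p'\nabla p).$$

The right side is at most $C\eta^{-2}e^{-\gamma L}$, which proves Eq. (9). ∎

The rate $\gamma$ does not vanish with the absorption, so this decay comes from the gap and not from dissipation. The same rate applies to every direction and almost every realization.

## IV. CONCLUSION

An infinite, isotropic and mixing distribution of identical rigid scatterers can be exactly stealthy and have a true complete band gap. It can retain all but an arbitrarily small fraction of any gap of a crystal, at essentially the same filling fraction. This establishes, for suitable distributions, the isotropic gap without Mie resonances that was inferred from finite samples in Ref. [6]. It also shows that the gap requires neither large stealthiness nor hyperuniformity.

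The result has definite limits. Our patterns are locally crystalline and lose their order only over long distances, so they are not the liquid-like ensembles of Refs. [6,10]. The bound $\chi<\pi/16\approx0.196$ is below the values tested in Ref. [6], and for a general crystal we obtain only some $\chi>0$. The defect levels and the required defect spacing are not computed. Equation (9) concerns a slab in open space, since waveguide walls could support additional edge states. Whether the dilute samples of Ref. [6], at a filling fraction of about 6.5%, retain a gap in the infinite-size limit is not decided here.
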